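\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sz}{\operatorname{Sz}}

\title{Solomon's conjecture over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fusion system, exotic fusion system, essential subgroup, pushing up, building}
\subjclass[2020]{Primary 20D20, Secondary 20D05, 20E42}

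\begin{document}
\begin{abstract}
Solomon conjectured that the Benson-Solomon systems are the only exotic simple
fusion systems at the prime two. We prove the conjecture for systems in which
the outer automizer of every essential subgroup has $2$-rank at least three.
The nonabelian simple systems of this kind come from groups of Lie type in
characteristic two over fields with at least eight elements. Nothing is assumed
about the Sylow group, the number or position of the essential subgroups, or
the centralizers of involutions.
\end{abstract}
\maketitle

\section{Introduction}

Every simple saturated $2$-fusion system found so far comes from a finite
group, except for the Benson-Solomon systems \cite{Ben98,LO02,AC10}. Solomon has
conjectured that there are no other exceptions. Aschbacher's program
\cite{Asc19} addresses this for systems of component type, and it motivated the
work of Henke and Lynd on the extensions of the Benson-Solomon systems and on
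their occurrence as components \cite{HL17,HL22}. The conjecture is also known
for Sylow groups of order at most $2^{10}$ \cite{AOV17,BGLvB26}, of sectional
rank at most four \cite{Oli16}, and of class two \cite{vB24}. Our aim is to
settle the generic case in characteristic two.

A saturated fusion system $\F$ over a $2$-group $S$ is generated by the
automizers of $S$ and of the essential subgroups $R$. By Bender's theorem
\cite{Ben71}, if $\Out_\F(R)$ has $2$-rank $a\geq2$, then it involves
$SL_2(2^a)$, $\Sz(2^a)$ or $PSU_3(2^a)$. So each essential subgroup carries a
field, and we assume only that these fields have at least eight elements.

\begin{main}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $2$-group $S$. Assume that
$\Out_\F(R)$ has $2$-rank at least $3$ for every essential subgroup $R$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item each essential subgroup $R$ is normal in $S$, and $O^{2'}(\Out_\F(R))$ is
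quasisimple,
\item $\F/O_2(\F)$ is the fusion system of a finite group $G$ such that
$O^{2'}(G)$ is a direct product of simple groups of Lie type over fields of
order $2^a\geq8$, all of Lie rank at least $2$ if $O_2(\F)=1$, and
\item $\F$ is realizable.
\end{enumerate}
In particular, if $\F$ is simple and $|S|>2$, then $\F$ is the fusion system of
a simple group of Lie type and Lie rank at least $2$ over a field of order
$2^a\geq8$.
\end{main}

Here the field of a twisted group such as $PSU_n(q)$ or ${}^3D_4(q)$ is
$\mathbb F_q$. Conversely, the groups in the last sentence satisfy the
hypothesis by the Borel-Tits theorem. Thus every exotic $2$-fusion system has an
essential subgroup whose outer automizer has $2$-rank one or two. Solomon's
conjecture remains open for systems with such a subgroup.

The bound $3$ cannot be lowered in Theorem~\ref{T:main}. Extend $PSL_3(4)$ by a
graph automorphism, which centralizes the Cartan subgroup of order $3$. The only
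essential subgroups of the resulting fusion system are the two unipotent
radicals of order $16$. Their outer automizers are $SL_2(4)$, and they are
conjugate in $S$.

The closest earlier result is van Beek's classification of the systems with
trivial core that are generated by the normalizers of two
$\Aut_\F(S)$-invariant essential subgroups \cite{vB22}. He suggests there that a
theorem in higher rank might be reached by way of buildings. Onofrei
\cite{Ono11} studies systems that are assumed to have a parabolic family whose
members of rank one and two are of Lie type. Henke and Salati \cite{HS26} have
begun to treat systems with a large subgroup. In Theorem~\ref{T:main} the
parabolic family is part of the conclusion, and producing it is the main
difficulty.

Section~\ref{S:back} collects the results that we quote. The classification of
the finite simple groups enters through Theorem~\ref{T:kon},
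Lemma~\ref{L:pump}, and the deduction of (c) from (b). Section~\ref{S:push}
contains a pushing up result. Pushing up was used in fusion systems by
Aschbacher \cite{Asc10} and Henke \cite{Hen11}, whose results do not cover our
situation. In Section~\ref{S:normal} we study the essential subgroups which
satisfy (a), and in Section~\ref{S:words} we show that there are no others
once these generate a group of Lie type. That group is constructed in
Section~\ref{S:building}, using ideas of Niles \cite{Nil82} and Tits
\cite{Tit81}. The overall plan resembles that of the classification of the
simple groups of finite Morley rank and even type \cite{ABC08}.

We write $x^g=g^{-1}xg$, and $O(X)$ is the largest normal subgroup of odd order
of $X$. The Odd Order Theorem and coprime action are used without comment. So is
the fact that $N_X(Q)$ covers the normalizer of the image of a $2$-subgroup $Q$
in $X/O(X)$.

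\section{Localities and finite groups}\label{S:back}

We refer to \cite{AKO11} for fusion systems. Throughout, $\F$ is a saturated
fusion system over $S$ satisfying the hypothesis of Theorem~\ref{T:main}.

\subsection{Background on localities}
Fix a centric linking locality $\L$ for $\F$ \cite{Che13}. For a word
$\omega=(g_1,\dots,g_r)$ in $\L$, the \emph{domain} $S_\omega$ is the group of
elements of $S$ which are conjugated into $S$ by $g_1,\dots,g_r$ in succession.
The product $\Pi(\omega)$ exists when $S_\omega$ is centric. We say that $\omega$
is \emph{defined on} $U$ if $U\leq S_\omega$.

For centric $U$, we abbreviate the finite group $N_\L(U)$ to $N(U)$. Then
$C_{N(U)}(U)\leq U$ and $N(U)/U\cong\Out_\F(U)$. The group $N_S(U)$ is Sylow in
$N(U)$ if and only if $U$ is fully normalized. An element $g$ defined on $U$
conjugates $N(U)$ isomorphically onto $N(U^g)$. For each $U\leq S$ with $N_S(U)$
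centric, there is $g$ defined on $N_S(U)$ with $U^g$ fully normalized.

By Alperin's fusion theorem \cite[I.3.5]{AKO11}, every $g\in\L$ is the product
of a word defined on $S_g$ in which each letter lies in $N(S)$, or in $N(R)$ for
an essential subgroup $R$ containing the current image of $S_g$.

\subsection{Background on groups of Lie type}
The facts in this subsection may be found in \cite[Chapters~2, 3, 6]{GLS3}. A
\emph{large Bender group} is one of $SL_2(q)$, $\Sz(q)$, $PSU_3(q)$ with
$q=2^a\geq8$. Let $L$ be one, with Sylow $2$-subgroup $D$.
\begin{enumerate}[label=(B\arabic*)]
\item $N_L(D)=D\rtimes C$, where $C$ is cyclic of order at least $7$ and is not
a $3$-group. This is the unique maximal subgroup containing $D$, and it contains
the normalizer of each nontrivial subgroup of $D$.
\item $C$ is faithful and irreducible on $D/\Phi(D)$, and $C_D(C)=1$. The only
$C$-invariant normal subgroups of $D$ are $1$, $\Phi(D)$ and $D$, and the
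nontrivial ones have order at least $8$. Also $Z(D)$ is noncyclic and contains
$\Phi(D)$.
\item $\Out(L)$ is solvable and $C_{\Aut(L)}(D)=Z(D)$. A $2$-element of
$N_{\Aut(L)}(D)$ centralizing $N_L(D)/D$ lies in $D$.
\item The Schur multiplier of $L$ has $2$-part at most $4$. Its odd part is
trivial except for the cover $SU_3(q)$, whose Cartan subgroup is also cyclic.
The group $L$ is not involved in $GL_4(2)$.
\end{enumerate}

Call a centric subgroup $U$ a \emph{Bender subgroup} if
$\Out_\F(U)/O(\Out_\F(U))$ is almost simple and its socle is a large Bender
group. By \cite{Ben71}, a subgroup $R$ which is $\F$-conjugate to an essential
subgroup is a Bender subgroup whose socle has odd index. Hence, for such $R$,
\begin{equation}\label{E:solv}
\text{no nonsolvable subgroup of $\Out_\F(R)$ normalizes a $2$-subgroup $\neq1$.}
\end{equation}

Next let $G_0$ be a direct product of simple groups of Lie type in
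characteristic $2$, with Sylow $2$-subgroup $D$.
\begin{enumerate}[label=(L\arabic*)]
\item (Borel-Tits) If $Q\leq D$ and $Q=O_2(N_{G_0}(Q))$, then $N_{G_0}(Q)$ is a
parabolic subgroup containing $D$. If also $G_0$ is simple and $Q\neq1$, then
$C_{G_0}(Q)\leq Q$. If the fields have at least $8$ elements, then
$O^{2'}(N_{G_0}(Q))/Q$ is a central product of quasisimple groups.
\item (Tits) If $G_0$ is simple, a proper subgroup containing $D$ lies in a
proper parabolic subgroup. For any $G_0$ whose fields have at least $8$
elements, a solvable subgroup containing $D$ normalizes $D$.
\item Let $G_0$ be simple of rank $2$ over a field with at least $8$ elements.
Then $D/\Phi(D)$ is the sum of two irreducible modules for the Cartan subgroup,
one for each simple root. The Cartan subgroup is noncyclic and acts faithfully,
so these modules are not isomorphic. The torus of each fundamental rank one
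subgroup acts nontrivially on both.
\end{enumerate}
We also use that the Cartan subgroup is generated by the tori of the fundamental
rank one subgroups. For fields with at least $8$ elements, this holds as well in
perfect central extensions with center of odd order.

\subsection{Four results on finite groups}
The first is a case of the local $C(G,T)$-theorem \cite{Asc81,BHS06}, which goes
back to Baumann \cite{Bau79}.

\begin{theorem}\label{T:cgt}
Let $P$ be a finite group such that $C_P(O_2(P))\leq O_2(P)$ and
$P/O_{2,2'}(P)$ is a large Bender group. Assume that a Sylow $2$-subgroup $T$
lies in a unique maximal subgroup of $P$, and that no nontrivial characteristic
subgroup of $T$ is normal in $P$. Then $P/O_2(P)\cong SL_2(q)$, the group
$V=[O_2(P),O^2(P)]$ lies in $\Omega_1(Z(O_2(P)))$, and $V/C_V(P)$ is a natural
module.
\end{theorem}

The second is a case of \cite[Theorem~A]{DS85}.

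\begin{theorem}[Delgado-Stellmacher]\label{T:ds}
Let $P_1,P_2$ be finite groups with a common Sylow $2$-subgroup $T$, and assume
that $N_{P_1}(T)=N_{P_2}(T)=B$. Assume that no nontrivial subgroup of $B$ is
normal in both $P_i$, that $C_{P_i}(O_2(P_i))\leq O_2(P_i)$, and that
$O^{2'}(P_i)/O_2(P_i)$ is a large Bender group or $SU_3(q)$ with $q\geq8$. Then
$(P_1,B,P_2)$ is isomorphic to the amalgam of the two minimal parabolic
subgroups over a Borel subgroup in a group $G$. Here $G$ is almost simple, and
$O^{2'}(G)$ is a simple group of Lie type of rank $2$ over a field of order
$2^a\geq8$.
\end{theorem}

The third is read off from the list of Sylow normalizers in \cite{Kon05}.

\begin{theorem}[Kondrat'ev]\label{T:kon}
Let $X$ be a nonabelian simple group with Sylow $2$-subgroup $D$. If
$N_X(D)/DC_X(D)$ is not a $3$-group, then $X$ is of Lie type in characteristic
$2$, or $X$ is $J_1$ or ${}^2G_2(3^n)$. In the last two cases $D$ is elementary
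abelian of order $8$ and $|\Out(X)|$ is odd.
\end{theorem}

A \emph{$2$-component} is a perfect subnormal subgroup $E$ with $E/O(E)$
quasisimple.

\begin{lemma}\label{L:pump}
Let $t$ be an involution of a finite group $Z$, and let $E$ be a $2$-component
of $C_Z(t)$ whose simple quotient $L$ is a large Bender group. Let $E'$ be the
subnormal closure of $E$ in $Z$, and let $L'$ be the quotient of $E'$ by its
solvable radical. Then either $E'$ is a $2$-component of $Z$ and $L'\cong L$, or
$L'\cong L\times L$, or the pair appears in the following table.
\[
\begin{array}{l|l}
L & L'\\ \hline
SL_2(q) & SL_2(q^2),\ PSU_3(q),\ PSL_3(q),\ \text{and } G_2(3)\text{ if }q=8\\
PSU_3(q) & PSL_3(q^2)\\
\Sz(q) & Sp_4(q),\ \text{and } Ru\text{ if }q=8
\end{array}
\]
When $L'\not\cong L$, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|L'|_2\geq|L|_2^2$. The automorphism of $L'$ induced by $t$ is
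nontrivial, and it is outer unless $L'\cong Ru$.
\item If a $2$-subgroup $Q$ of $\Aut(L')$ centralizes $t$ and the image of $E$,
then $|Q|\,|\Out(L)|_2<|L|_2$.
\item If $L'$ is not a large Bender group, then it is generated by the groups
$O^{2'}(N_{L'}(Q))$, where $Q$ runs over the subgroups of order at least $|L|_2$
of a fixed Sylow $2$-subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
By $L_{2'}$-balance \cite[\S5]{GLS2}, $E'$ is a $2$-component, or is the product
of two $2$-components interchanged by $t$. In the latter case $L'\cong L\times L$.
Suppose that $L'$ is simple and is not centralized by $t$. The components of
$C_{L'}(t)$ are described in \cite[\S\S4.2, 4.9, 5.2, 5.3]{GLS3}.

For alternating $L'$ they are alternating. For $L'$ of Lie type in odd
characteristic they are of Lie type in the same characteristic. The only large
Bender group of this kind is $SL_2(8)\cong{}^2G_2(3)'$, which arises from an
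outer involution of $G_2(3)$. The only sporadic example is the centralizer
$2^2\times\Sz(8)$ in $Ru$. In characteristic $2$ the involution $t$ is a field,
graph-field or graph automorphism, and these give the remaining entries. Part
(a) follows.

The same description shows that $|Q|\leq2$ in (b), except that $|Q|\leq4$ for
$Ru$. For $L=SL_2(2^a)$, $\Sz(2^a)$, $PSU_3(2^a)$, the number $|\Out(L)|_2$ is
the $2$-part of $a$, $1$, $2a$ respectively, and (b) follows. For (c), use the
two minimal parabolic subgroups when $L'$ is $L\times L$ or has rank $2$ in
characteristic $2$. Otherwise use the maximal subgroups $2^3\!\cdot\!GL_3(2)$
and $2^{1+4}{:}3^2.2$ of $G_2(3)$, or $2^{3+8}{:}GL_3(2)$ and $2^{1+4+6}.S_5$ of
$Ru$.
\end{proof}

\section{Pushing up}\label{S:push}

In this section $U$ is a fully normalized Bender subgroup with socle $L$. Let
$E$ be the full preimage of $L$ in $N(U)$, and set $T=N_S(U)\cap E$. Thus $T/U$
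may be identified with a Sylow $2$-subgroup of $L$. Fix a group $Y$ with
\[
N(T)\cap N(U)\leq Y\leq N(T),
\]
and set $\Sigma=\{U^y\mid y\in Y\}$. Choose $P\leq E$ minimal subject to
containing $T$ and covering $L$. Choose $h\in N_P(T)$ of odd order mapping to a
generator of $N_L(T/U)/(T/U)$.

\begin{proposition}\label{P:push}
One of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a $Y$-invariant partition of $\Sigma$ into blocks of size at most
$2$ with these properties. The element $h$ normalizes every member of $\Sigma$,
and it centralizes $T/U'$ whenever $U'\in\Sigma$ is outside the block of $U$. If
that block is $\{U,U'\}$ with $U'\neq U$, then the $\gen h$-modules $T/U\Phi(T)$
and $T/U'\Phi(T)$ are not isomorphic.
\item There is a centric subgroup $U^*\norm N_S(U)$ such that
$\bigcap\Sigma\leq U^*<U$, the group $N_E(U^*)$ covers $L$, and
\[
|U:U^*|\,|\Out(L)|_2<|L|_2.
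\]
Moreover, if $\bar Z=\Out_\F(U^*)/O(\Out_\F(U^*))$, then $L'=F^*(\bar Z)$ is one
of the groups $L'\not\cong L$ of Lemma~\ref{L:pump}, and $|\bar Z:L'|$ is even
unless $L'\cong Ru$.
\end{enumerate}
\end{proposition}

\begin{proof}
By minimality and (B1), $T$ lies in a unique maximal subgroup of $P$, and
$O^2(P)$ is perfect. Let $K$ be the largest subgroup of $T$ normalized by $P$
and $Y$. As $O_2(P)=U$, we have $K\leq\bigcap\Sigma$.

\smallskip
\emph{Case 1: $[U,O^2(P)]\not\leq K$.} We prove (a). The group $C_P(U/K)$ does
not cover $L$, so $C_{P/K}(U/K)\leq Z(U/K)O(P/K)$. Let $\bar P$ be the quotient
of $P/K$ by $O(P/K)$, and identify $\bar T$ with $T/K$. By the choice of $K$,
Theorem~\ref{T:cgt} applies to $\bar P$. Set
\[
V=[\bar U,O^2(\bar P)],\qquad C=C_{\bar U}(O^2(\bar P)),\qquad
D=\bar T\cap O^2(\bar P).
\]
These are normal subgroups of $\bar T$. We have $\bar U=C_{\bar T}(V)$,
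$|\bar T:\bar U|=q$, $[D,C]=1$ and $[\bar T,h]\leq D$. Let $Z$ be the preimage in
$V$ of $C_{VC/C}(\bar T)$. Since $VC/C$ is a natural module, $|V:Z|=q$ and
\begin{equation}\label{E:nat}
[v,x]\notin C\quad\text{for all }v\in V-Z\text{ and }x\in\bar T-\bar U.
\end{equation}
For $g\in O^2(\bar P)$, the map $u\mapsto[u,g]$ is a homomorphism $\bar U\to V$.
So $\bar U/C$ is elementary abelian. As $O^2(\bar P)$ has no nontrivial fixed
point on it, Gasch\"utz's theorem gives $C_{\bar U/C}(\bar T)\leq VC/C$.

Let $\A$ be the set of elementary abelian subgroups of $\bar T$ of maximal
order. Since $\gen\A$ is not normal in $\bar P$, some $A\in\A$ is not contained
in $\bar U$. For any such $A$, we have $|A:A\cap\bar U|\leq q$ and
$A\cap V\leq Z$. Comparing $|A|$ with the order of the elementary abelian group
$(A\cap\bar U)V$ gives
\begin{equation}\label{E:off}
A\bar U=\bar T,\qquad A\cap V=Z,\qquad (A\cap\bar U)V\in\A,\qquad
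A\cap\bar U\leq VC.
\end{equation}
The last statement holds because $\bar T=A\bar U$ centralizes the image of
$A\cap\bar U$ in $\bar U/C$. In particular, $Z\leq Z(\bar T)$.

Let $(U_k,V_k,C_k,D_k,Z_k)$, $k=1,2,3$, be $Y$-conjugates of
$(\bar U,V,C,D,Z)$. We make two claims.

\emph{\textup{(i)} If $V_2\leq U_1\neq U_2$, then $V_2\leq Z_1C_1$ and
$D_1\leq U_2$.} We first show that $V_2\leq V_1C_1$. By \eqref{E:off}, this holds
if $V_2$ lies in a member of $\A$ not contained in $U_1$. Take $A\in\A$ with
$A\not\leq U_1$. If $A\leq U_2$, then $V_2\leq A$ and we are done. Otherwise
$A'=(A\cap U_2)V_2$ is in $\A$, and we may assume $A'\leq U_1$. Then $V_1\leq A'$,
and $A\cap U_2=A\cap U_1$ by orders. So $A'=(A\cap U_1)V_1\leq V_1C_1$, as
required. If now $V_2\not\leq Z_1C_1$, then $U_2=C_{\bar T}(V_2)\leq U_1$ by
\eqref{E:nat}, a contradiction. As $D_1$ centralizes $Z_1C_1$, (i) follows.

\emph{\textup{(ii)} If neither $V_2$ nor $V_3$ lies in $U_1$, then $U_2=U_3$.}
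Here $V_1\not\leq U_2$, so $|V_2:V_2\cap U_1|=|V_2:C_{V_2}(V_1)|=q$. Thus
$\bar T=V_2U_1=V_1U_2=V_1V_2(U_1\cap U_2)$, and likewise $\bar T=V_3U_1$. Write
$v\in V_3-U_1$ as $v_1v_2u$ with $v_k\in V_k$ and $u\in U_1\cap U_2$. Then
$1=v^2=[v_1,v_2]u^2$, where $u^2\in C_1$ and $v_2\notin U_1$. By \eqref{E:nat},
$v_1\in Z_1$, and so $v\in U_2$. Hence $V_3\leq U_2$. If $U_3\neq U_2$, then (i)
gives $[V_3,\bar T]\leq C_2$. But
$[V_3,V_1]=[\bar T,V_1]=[V_2,V_1]\not\leq C_2$ by \eqref{E:nat}. This proves
(ii).

Put $U_1$ and $U_2$ in the same block if $[V_1,V_2]\neq1$ for some choice of the
conjugates. By (ii), this defines a $Y$-invariant partition with blocks of size
at most $2$. By (i), $h$ centralizes $\bar T/U_2$ when $U_2$ is outside the block
of $\bar U$. If $U_2\neq\bar U$ is in that block, then $h$ normalizes $U_2$, and
$\bar T/U_2\cong V/Z$ as $\gen h$-modules. For some generator $\lambda$ of
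$\mathbb F_q^\times$, the element $h$ acts as $\lambda^2$ on $\bar T/\bar U$ and
as $\lambda^{-1}$ on $V/Z$. These are not Galois conjugate, since $q\geq8$. So
(a) holds.

\smallskip
\emph{Case 2: $[U,O^2(P)]\leq K$.} Then $P$ normalizes $\bigcap\Sigma$, so
$K=\bigcap\Sigma$. Let $A$ be the last term of the derived series of the group
$\{g\in N_E(K)\mid[U,g]\leq K\}$. It contains $O^2(P)$ and is normalized by
$N_S(U)$.

We first show that $K$ is centric. Suppose $C_{N(U)}(K)$ acts nontrivially on
$L$. Then $C_A(K)$ covers $L$. But the elements of odd order in $C_A(K)$
centralize $U$, so they are trivial. Hence every $2$-element of $C_{N(U)}(K)$
lies in $U$. In particular, $KC_T(K)=KC_U(K)$ is normalized by $P$ and $Y$, so
all these $2$-elements lie in $K$. This statement is preserved when we conjugate
by an element defined on $N_S(K)$ which makes $K$ fully normalized. After doing
so, the normalizer of $U$ in $UC_S(K)$ is $U$. Thus $C_S(K)\leq U$, and then
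$C_S(K)\leq K$. So $K$ is centric. We now return to the original notation.

Consider the subgroups $W\norm N_S(U)$ with $K\leq W\leq U$. They are centric
and are normalized by $A$. Call $W$ \emph{stable} if $AW/W$ lies in a
$2$-component of $N(W)/W$ with simple quotient $L$. Thus $U$ is stable.

Suppose $K$ is stable, with $2$-component $E_0$. Then $A$ covers the simple
quotient of $E_0$, and $U/K$ is the centralizer of this quotient in $T/K$. The
group $Y\leq N(K)$ permutes the $2$-components of $N(K)/K$. If $E_0^y=E_0$, then
$U^y=U$. Otherwise $E_0$ centralizes the simple quotient of $E_0^y$, and so
$[T,h]\leq T\cap A\leq U^y$. Hence (a) holds with blocks of size $1$.

Suppose $K$ is not stable, and choose $W$ maximal among the unstable subgroups.
Choose a stable $W_1>W$ with $|W_1:W|=2$, and let $t$ generate $W_1/W$ in
$Z=N(W)/W$. Now $C_Z(t)/\gen t$ is a subgroup of $N(W_1)/W_1$ which contains the
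image of $A$. So $AW/W$ lies in a $2$-component of $C_Z(t)$ with simple quotient
$L$. Apply Lemma~\ref{L:pump}. The resulting group $E'$ is the subnormal closure
of $AW/W$, so it is normalized by $N_S(U)$. Also $L'\not\cong L$, since $W$ is
unstable.

Set $U^*=C_U(L')$. Then $W\leq U^*<U$ and $U^*\norm N_S(U)$, and $N_{E'}(U^*/W)$
covers $L'$. So the subnormal closure of the image of $A$ in $N(U^*)/U^*$
involves $L'$. Thus $U^*$ is unstable, and $U^*=W$. As $U/W$ centralizes $t$ and
$AW/W$, Lemma~\ref{L:pump}(b) gives the inequality in (b).

Finally, suppose $C_Z(L')$ has even order. Then it contains an involution $c$
centralizing $U/W$. We have $c\notin U/W$, so $c$ acts nontrivially on $L$, and
$[c,A]$ covers $L$. But $[c,A]$ lies in the solvable radical of $E'$. So
$C_Z(L')$ has odd order, and $F^*(Z/O(Z))\cong L'$. By Lemma~\ref{L:pump}(a),
(b) holds.
\end{proof}

\section{Normal essential subgroups}\label{S:normal}

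Call an essential subgroup $R$ \emph{good} if $R\norm S$ and
$O^{2'}(\Out_\F(R))$ is quasisimple. An essential subgroup which is
$\F$-conjugate to a good one is good. Let $R_i$, $i\in I$, be the good
subgroups. Set
\[
P_i^*=O^{2'}(N(R_i)),\qquad q_i=|S:R_i|,\qquad M_i=S/R_i\Phi(S).
\]
The group $B^+=N(S)$ permutes the $R_i$. Let $B$ be the kernel of this action.

\subsection{The Borel subgroup}

\begin{lemma}\label{L:borel}
$N_{P_i^*}(S)\leq B$ for each $i\in I$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:push} with $U=R_i$, $T=S$, $Y=B^+$ and $P=P_i^*$, where
$h$ is chosen to generate the cyclic group $C_i=N_{P_i^*}(S)/S$. Alternative (b)
would give $|L'|_2\geq|L|_2^2>|S:U^*|$. So (a) holds. Hence the normal closure
of $C_i$ in $B^+/S$ normalizes $R_i$, and so it normalizes $C_i$. It follows that
$[t,h,h,h]=1$ for every $t\in B^+/S$.

Suppose that $h$ moves $R_j$, and let $t$ generate $C_j$. Consider the blocks of
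the $B^+$-orbit of $R_j$. As $h$ has odd order, the block of $R_j$ has an
$\gen h$-orbit of length at least $3$. All conjugates of $t$ act on
$M=S/R_j^h\Phi(S)$, and $t$, $t^{h^2}$, $t^{h^3}$ act trivially. Thus $[t,h,h,h]$
acts on $M$ as $(t^h)^3$. But $t^h$ acts with order at least $7$, a
contradiction.
\end{proof}

Fix a complement $H$ to $S$ in $B$, and set
\[
H_i=H\cap P_i^*,\qquad P_i=P_i^*H,\qquad \hat H=N_B(H)=H\times C_S(H).
\]
Then $H_i\norm H$, $N_{P_i}(S)=B$, and $C_S(H)\leq R_i$. The group $P_i$ is
doubly transitive on the $q_i+1$ points of $P_i/B$, and $H$ fixes exactly two of
them. So we may choose $n_i\in N_{P_i}(H)-B$, and then
\[
P_i=B\cup Bn_iB,\qquad B\cap B^{n_i}=R_iH,\qquad
N_{P_i}(H)=\hat H\cup n_i\hat H.
\]
For a sequence $f=(i_1,\dots,i_r)$ in $I$, we write $n_f$ for the word
$(n_{i_1},\dots,n_{i_r})$, and also for its product in any group where this makes
sense. The domain $S_f$ of this word is $\hat H$-invariant and contains $C_S(H)$.

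\subsection{Rank two}
For $i\neq j$, let $K_{ij}$ be the largest subgroup of $S$ normalized by $P_i$
and $P_j$.

\begin{lemma}\label{L:rank2}
There are a finite group $G_{ij}$ and homomorphisms $\pi$ from $P_i$ and $P_j$ to
$G_{ij}$ which agree on $B$, with the following properties. The group
$O^{2'}(G_{ij})$ is a direct product of two large Bender groups, or is simple of
Lie type of rank $2$ over a field of order $2^a\geq8$. The images of $B$, $P_i$,
$P_j$ are a Borel subgroup and the two minimal parabolic subgroups over it, and
$S\cap\ker\pi=K_{ij}$.
\end{lemma}

\begin{proof}
Bars denote images modulo $K_{ij}$. Set $L_k=O^2(\bar P_k^*)$ for $k=i,j$.

Suppose first that neither $L_k$ centralizes $\bar R_k$. Then
$C_{\bar P_k}(\bar R_k)$ centralizes the quasisimple group $P_k^*/R_k$, so it
lies in $\bar B$. It therefore equals $Z(\bar R_k)\times O$, where
$O=O(C_{\bar B}(\bar S))$. Theorem~\ref{T:ds} now applies to the groups
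$\bar P_k/O$.

So assume that $L_i$ centralizes $\bar R_i$, and set $D_i=[\bar S,H_i]\leq L_i$.
Then $L_i$ is quasisimple, $\bar S=D_i\bar R_i$, and $C_{\bar S}(H_i)=\bar R_i$.
By (B4), $|D_i\cap\bar R_i|\leq4$.

Suppose $D_i\not\leq\bar R_j$. Then $M_j=[M_j,H_i]$, so $\bar S=D_i\bar R_j$. The
image of $R_i$ in $S/R_j$ is centralized by $H_i$, so it lies in the image of
$C_{D_i}(H_i)=D_i\cap\bar R_i$. By (B2) it is trivial. Thus $R_i<R_j$, and
$R_j/R_i\leq Z(S/R_i)$ by (B2). Hence $|[\bar R_j,D_i]|\leq4$, and so
$|[V,S]|\leq4$ for each $P_j^*$-chief factor $V$ of $\bar R_j$. As $P_j^*$ is
generated by two conjugates of $S$, (B4) shows that $L_j$ centralizes
$\bar R_j$. Since $[\bar S,H_j]\not\leq\bar R_i$, we may interchange $i$ and $j$
and obtain $R_j<R_i$, which is absurd.

Therefore $D_i\leq\bar R_j$. By (B3), $H_i$ centralizes $P_j^*/R_j$, and so
$\bar P_j=\bar R_jN_{\bar P_j}(H_i)$. Then
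$\bar R_i\cap\bar R_j=C_{\bar R_j}(H_i)$ is normal in $\bar P_j$. It is also
normal in $\bar P_i=L_i\bar B$, so it is trivial. Hence $D_i=\bar R_j$ and
$\bar S=\bar R_i\times\bar R_j$, and $L_j$ centralizes $\bar R_j$. By Gasch\"utz's
theorem, $\bar P_k^*=L_k\times\bar R_k$ for $k=i,j$. Thus $\bar R_j$ and
$\bar R_i$ are Sylow in $L_i$ and $L_j$ respectively. Take for $G_{ij}$ the group
of automorphisms induced by $(L_i\times L_j)\rtimes H$ on $L_i\times L_j$.
\end{proof}

Let $2m_{ij}$ be the order of the Weyl group of $G_{ij}$. Thus $m_{ij}$ is the
least length of an alternating sequence $f$ in $i,j$ with $S_f=K_{ij}$. By (L3),
the $H$-modules $M_i$, $i\in I$, are pairwise nonisomorphic, and
$S/K_{ij}\Phi(S)\cong M_i\oplus M_j$. This has the following consequences.
\begin{gather}
\text{If $X\leq S$ is $H$-invariant and $XR_i=XR_j=S$, then $XK_{ij}=S$.}
\label{E:gen}\\
K_{ij}R_l=S\text{ for all }l\in I-\{i,j\}.\label{E:closed}\\
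[S,H_i]R_j=S\text{ if }m_{ij}\geq3.\label{E:adj}
\end{gather}

\begin{lemma}\label{L:complete}
Let $K=K_{ij}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K$ is not centric, then $O^2(P_i^*)$ and $O^2(P_j^*)$ centralize $K$.
Also $m_{ij}\geq3$, and $m_{il}=m_{jl}=2$ for all $l\neq i,j$.
\item If $K$ is centric and $\bar X=\Out_\F(K)/O(\Out_\F(K))$, then
$O^{2'}(\bar X)=F^*(\bar X)$ is a group of one of the two kinds in
Lemma~\ref{L:rank2}. The images of $P_i^*$ and $P_j^*$ are the groups $O^{2'}(Q)$
for the two minimal parabolic subgroups $Q$ over the image of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $C_S(K)\leq R_i\cap R_j$, then $P_i$ and $P_j$ normalize $KC_S(K)>K$. So
we may assume $C_S(K)\not\leq R_i$. Then $O^2(P_i^*)$ centralizes $K$. It does
not centralize $R_i$, so $m_{ij}\geq3$. By \eqref{E:adj}, $C_S(K)\not\leq R_j$,
and so $O^2(P_j^*)$ centralizes $K$. By \eqref{E:closed}, $H_i$ and $H_j$
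centralize $S/R_l$. Now use \eqref{E:adj} again.

(b) Bars now denote images in $\bar X$. If a normal subgroup of $\bar X$ meets
$\bar S$ inside $\bar R_i\cap\bar R_j$, then this intersection is normalized by
$P_i$ and $P_j$, so the normal subgroup is trivial. Hence $O_2(\bar X)=1$, and
there is a simple component $X_1$ with, say, $\bar S\cap X_1\not\leq\bar R_i$.
The subnormal subgroup $X_1\cap\bar P_i^*$ of $\bar P_i^*$ then contains
$L_i=O^2(\bar P_i^*)$. In particular, $B$ normalizes $X_1$. Since
$\bar H_i\leq X_1$, Theorem~\ref{T:kon} applies to $X_1$.

Let $m_{ij}\geq3$. By \eqref{E:adj} and \eqref{E:gen}, $\bar S\leq X_1$. As
$\bar S$ is nonabelian, $X_1=O^{2'}(\bar X)$ is of Lie type in characteristic
$2$. For $k=i,j$ we have $O^{2'}(N_{X_1}(\bar R_k))=\bar P_k^*$, so
$N_{X_1}(\bar R_k)$ is a minimal parabolic subgroup by (L1). These two subgroups
normalize no common nontrivial $2$-subgroup, so $X_1$ has rank $2$.

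Let $m_{ij}=2$. Then $\bar S\cap X_1=\bar R_j\times Q$, where
$Q=\bar R_i\cap X_1$ is centralized by $L_i$, and $Q=O_2(N_{X_1}(Q))$. If $X_1$
is of Lie type in characteristic $2$, then $Q=1$ by (L1) and $X_1=L_i$ by (L2).
Otherwise $\bar R_j$ is Sylow in $X_1$, and $\bar R_i$ induces inner
automorphisms on $X_1$. As $\bar R_i$ centralizes $L_i$, it centralizes $X_1$.
So $X_1\leq O^{2'}(N_{\bar X}(\bar R_i))=\bar P_i^*$, and again $X_1=L_i$. Since
$\bar R_i$ centralizes $L_i$, there is a second component. It meets $\bar S$
inside $C_{\bar S}(L_i)=\bar R_i$, so it equals $O^2(\bar P_j^*)$ by the same
argument.
\end{proof}

\section{Words}\label{S:words}

We now compare $\L$ with a group of Lie type. The comparison will be made twice,
first above a subgroup $K_{ij}$ and then in all of $\L$, so we treat both
situations together.

\begin{hypothesis}\label{H:main}
Either $J=\{i,j\}\subseteq I$ and $K_{ij}$ is centric (the \emph{local case}), or
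$J=I$ (the \emph{global case}). There are a finite group $G$ and homomorphisms
$\pi$ from $B$ and the $P_j$, $j\in J$, to $G$. They agree on $B$ and satisfy the
following.
\begin{enumerate}[label=(\roman*)]
\item $O^{2'}(G)$ is a direct product of simple groups of Lie type over fields
of order $2^a\geq8$. The group $\pi(B)$ is a Borel subgroup of a $BN$-pair of
$G$, with the $\pi(P_j)$ as its distinct minimal parabolic subgroups and with
Coxeter matrix $(m_{ij})$.
\item In the local case, $G=G_{ij}$.
\item In the global case, let $K_{ij}$ be centric, and let $f,f'$ be the two
alternating sequences in $i,j$ of length $m_{ij}$. Then there is $m\in\hat H$
such that $n_f=mn_{f'}$ both in $N(K_{ij})$ and in $G$.
\end{enumerate}
\end{hypothesis}

We assume this throughout the section, and use bars for images under $\pi$. Let
$B_0$ be the kernel of $\pi$ on $B$, and set $K=B_0\cap S$. Then $B_0$ and $K$ are
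normal in each $P_j$, $j\in J$. The group $B_0/K$ has odd order and is
centralized by $S$.

A \emph{$J$-word} is a word $\omega$ whose letters lie in $B$ or in the $P_j$,
$j\in J$. It has a product $\pi(\omega)$ in $G$. If it is defined on $U$, then it
is defined on $UK$. Call a centric subgroup $U$ \emph{admissible} if $K\leq U$,
with $K<U$ in the local case. For such $U$, set
\[
\widetilde X_U=\{(\Pi(\omega),\pi(\omega))\mid
\omega\text{ a $J$-word defined on $U$, and }U^{\Pi(\omega)}=U\}.
\]
This is a subgroup of $N(U)\times G$, which contains $N_S(U)$ diagonally. Let
$X_U$ be its projection to $N(U)$.

\begin{lemma}\label{L:words}
Let $U$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\widetilde X_U\to N_G(\bar U)$ is surjective with kernel $B_0$, and
$\widetilde X_U\to X_U$ has kernel of odd order.
\item If $O_2(X_U)=U$, then $\bar U=O_2(N_G(\bar U))$, $U\norm S$, and
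$O^{2'}(X_U)/U$ is a central product of quasisimple groups.
\item A solvable subgroup of $X_U$ containing $S$ normalizes $S$.
\item Let $U\norm R\leq S$, where $R$ is $\F$-conjugate to an essential
subgroup. If $N_{X_U}(R)$ is nonsolvable, then $R$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider three operations on $J$-words: multiplying adjacent letters from
the same $P_j$, splitting a letter $bn_jb'$ into $(b,n_j,b')$, and replacing $n_f$
by $(m,n_{f'})$ as in (iii). They preserve $\Pi$ and $\pi$, and they do not
decrease the domain. We claim that they transform any $J$-word defined on $U$
into a word $(b,n_f,b')$ with $f$ reduced and $b,b'\in B$.

By induction, it is enough to treat $(b,n_f,b',n_j)$, where $f$ is a reduced
expression for an element $w$ of the Weyl group. Suppose $\ell(ws_j)>\ell(w)$. By
the $BN$-pair of $G$, we can write $b'=xy$, where $x$ can be moved to the left
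through $n_f$ and $y\in R_jH$. Then $y$ can be moved to the right through $n_j$,
and we are done.

Suppose $\ell(ws_j)<\ell(w)$. Use braid moves to make $f$ end in $j$, and multiply
out $(n_j,b',n_j)$. The result lies in $B\cup Bn_jB$, so we are back in the
previous case or are done. A braid move in $k,l$ is needed only if $K_{kl}$
contains an image of $U$. This never happens in the local case, as $U>K$. In the
global case it forces $K_{kl}$ to be centric, so that (iii) is available. The
claim follows.

If $f$ is reduced and $g=\pi(b,n_f,b')$, then the domain of $(b,n_f,b')$ is the
preimage in $S$ of $\bar S\cap g\bar Sg^{-1}$. Also $g\in\bar B$ only if $f$ is
empty. This proves the first assertion. For the second, conjugate by a $J$-word
so that $N_{\bar S}(\bar U)$ is Sylow in $N_G(\bar U)$. Then $N_S(U)$ is Sylow in
$\widetilde X_U$, and it maps injectively to $X_U$.

(b) The last argument shows that every $2$-element of $\widetilde X_U$
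centralizes $B_0/K$. So (a) gives $O_2(\widetilde X_U)=U$, and then
$O_2(N_G(\bar U))=\bar U$. Now apply (L1), noting that
$O^{2'}(\widetilde X_U)/U$ is a perfect central extension of
$O^{2'}(N_G(\bar U))/\bar U$.

(c) This follows from (a) and (L2), since $S\norm SB_0$.

(d) By (a), $N_{\widetilde X_U}(R)$ is nonsolvable. Hence so are $N_G(\bar R)$
and $X_R$. By \eqref{E:solv}, $O_2(X_R)=R$. By (b) and (L1), $N_G(\bar R)$
contains $O^{2'}(\bar P_j)$ for some $j$. Then $P_j^*$ normalizes $R\leq R_j$, and
\eqref{E:solv} gives $R=R_j$.
\end{proof}

Let $\nu$ be the largest order of an essential subgroup which is not good, where
in the local case we consider only those containing $K$. Set $\nu=0$ if there are
none.

\begin{lemma}\label{L:range}
Let $Q$ be centric with $|Q|>\nu$, and assume $K<Q$ in the local case.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $g\in\L$ defined on $Q$ has the form $\Pi(\omega)b$, where $\omega$ is
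a $J$-word defined on $Q$ and $b\in B^+$.
\item Each element of $O^{2'}(N(Q))$ is the product of a $J$-word defined on
$Q$. In particular, $O^{2'}(N(Q))\leq X_{QK}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor $g$ by Alperin's theorem. Suppose that an initial segment has product
$\Pi(\omega)b$ as in (a), and that the next letter $x$ lies in $N(R)$ with $R$
essential. Then $R^{b^{-1}}$ is essential and contains $Q^{\Pi(\omega)}$, which
contains $K$ in the local case. By the choice of $\nu$ and \eqref{E:closed},
$R^{b^{-1}}=R_j$ for some $j\in J$. Thus $bxb^{-1}\in P_j^*N_{B^+}(R_j)$, and (a)
follows by induction.

If $x$ is a $2$-element of $N(Q)$, then $x^g\in S$ for some $g$ defined on $Q$.
Write $g=\Pi(\omega)b$. Then $x=\Pi(\omega,s,\omega^{-1})$ for some $s\in S$, and
(b) follows.
\end{proof}

\begin{lemma}\label{L:core}
Let $U\norm S$ be centric with $|U|\geq\nu$, and assume $K\leq U$ in the local
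case. If $Z(S/U)$ is noncyclic, then $S$ centralizes $O(N(U)/U)$.
\end{lemma}

\begin{proof}
The group $O(N(U)/U)$ is generated by the centralizers $O_Q/U$ in it of the
hyperplanes $Q/U$ of $\Omega_1(Z(S/U))$. By Lemma~\ref{L:range}(b),
$O^{2'}(O_QS)$ is a solvable subgroup of $X_{QK}$ containing $S$. By
Lemma~\ref{L:words}(c) it equals $S$. Hence $[O_Q,S]\leq U$.
\end{proof}

\begin{proposition}\label{P:good}
Under Hypothesis~\ref{H:main}, we have $\nu=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $R_0$ be an essential subgroup of order $\nu$ as in the
definition of $\nu$. Consider the pairs $(U,R)$ such that
\begin{itemize}
\item $R$ is $\F$-conjugate to $R_0$,
\item $U\norm R$ is a fully normalized Bender subgroup, containing $K$ in the
local case, and
\item $N(U)\cap N(R)$ is nonsolvable.
\end{itemize}
One such pair is $(R_0,R_0)$. Choose a pair with $|U|$ minimal, and define
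$L,E,T,h$ as in Section~\ref{S:push}. The normalizer of $R/U$ in $L$ is
nonsolvable, so $R\cap E=U$ by (B1). Hence
\begin{equation}\label{E:size}
|R:U|\leq|\Out(L)|_2\qquad\text{and}\qquad|T|>|R|=\nu.
\end{equation}
Set $Y^*=O^{2'}(N(T))$ and $Y=Y^*(N(T)\cap N(U))$. By Lemma~\ref{L:range}(b),
$Y^*\leq X_{TK}$. In the local case this shows that $Y^*$ normalizes $K$, so that
$K\leq\bigcap\Sigma$. We rule out both alternatives of Proposition~\ref{P:push}.

\smallskip
\emph{Suppose that \textup{(b)} holds.} The group $N(U)\cap N(U^*)$ contains $R$
and covers $L$. So $N(U^*)\cap N(R)$ is nonsolvable. As $T\leq N_S(U^*)$,
Lemma~\ref{L:range}(a) provides a $J$-word, defined on $N_S(U^*)$, which
conjugates $U^*$ to a fully normalized subgroup. Replace $U^*$ and $R$ by their
conjugates under this word. In the local case we still have $K\leq U^*$. Moreover
$U^*\neq K$ in that case, by Lemma~\ref{L:complete}(b) and the last assertion of
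Proposition~\ref{P:push}(b). So $U^*K$ is admissible in both cases.

By the minimality of $|U|$, the group $L'$ is not a large Bender group. Let $Q$
run over the subgroups of $N_S(U^*)$ which contain $U^*$, map into $L'$, and
satisfy $|Q:U^*|\geq|L|_2$. By \eqref{E:size} and Proposition~\ref{P:push}(b),
$|Q|>|R|=\nu$. Let $X$ be generated by $R$ and the groups
$O^{2'}(N(Q)\cap N(U^*))$. Then $X\leq X_{U^*K}$ by Lemma~\ref{L:range}(b), and $X$
covers $L'$ by Lemma~\ref{L:pump}(c). Since $\Out(L')$ is solvable, it follows
that $N_X(R)$ is nonsolvable.

This group normalizes $U^*K$, and hence $N_{RK}(R)$. So $K\leq R$ by
\eqref{E:solv}. Lemma~\ref{L:words}(d), applied to $U^*K\norm R$, shows that $R$ is
good. Then so is $R_0$, a contradiction.

\smallskip
\emph{Suppose that \textup{(a)} holds.} We claim that
\begin{equation}\label{E:claim}
\text{if $x\in Y$ is a $2$-element and $[h,x]\in O_2(Y)$, then $x\in T$.}
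\end{equation}
Indeed, $h$ and $h^x$ normalize $U$. So $[h,x]$ lies in $O_2(Y)\cap N(U)$, which
centralizes the irreducible $\gen h$-module $M=T/U\Phi(T)$. Thus $h^x$ acts on $M$
as $h$ does, and in particular nontrivially. Therefore $x$ stabilizes the block
of $U$. If $x$ interchanged $U$ with $U'\neq U$, it would induce an isomorphism of
$\gen h$-modules $T/U'\Phi(T)\to M$. So $x\in N(U)$. Now $[h,x]$ is a $2$-element
of $N_E(T)$, so it lies in $T$. By (B3), $x\in T$, proving the claim.

By \eqref{E:claim}, $O_2(Y^*)=O_2(Y)=T$. As $Y^*\leq X_{TK}$ normalizes
$N_{TK}(T)$, we get $K\leq T$. So $T$ is admissible, $O^{2'}(X_T)=Y^*$, and
$O_2(X_T)=T$. By Lemma~\ref{L:words}(b), $T\norm S$ and $Y^*/T$ is a central
product of quasisimple groups.

The kernel of the action of $Y$ on $\Sigma$ contains $h$. It lies in
$N(U)\cap N(T)$, so it is a solvable normal subgroup of $Y$. Hence it centralizes
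$Y^*/T$. Thus $[h,S]\leq T$, and $S=T$ by \eqref{E:claim}. It follows that
$R=R\cap E=U$ is normal in $S$. By Lemma~\ref{L:core}, $S$ centralizes
$O(\Out_\F(R))$, so $O^{2'}(\Out_\F(R))$ is quasisimple. Again $R$ and $R_0$ are
good, which is the final contradiction.
\end{proof}

\section{The building}\label{S:building}

It remains to verify Hypothesis~\ref{H:main} in the global case. We do not know
in advance that the $P_i$ lie in a common group, so we construct a building on
which they all act.

\subsection{Braid relations}

\begin{lemma}\label{L:braid}
Let $f,f'$ be the two alternating sequences in $i,j$ of length $m_{ij}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K_{ij}$ is centric, then $P_{ij}=\gen{P_i,P_j}\leq N(K_{ij})$ has a
$BN$-pair with Borel subgroup $B$, minimal parabolic subgroups $P_i,P_j$, and Weyl
group of order $2m_{ij}$. Moreover, $n_f\in\hat Hn_{f'}$.
\item In all cases, the automorphisms of $K_{ij}$ induced by the words $n_f$ and
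$n_{f'}$ differ by conjugation with an element of $\hat H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=K_{ij}$ be centric. Hypothesis~\ref{H:main} holds in the local case by
Lemma~\ref{L:rank2}. By Proposition~\ref{P:good} and Lemma~\ref{L:core}, $S$
centralizes $O(N(K)/K)$. So $O^{2'}(N(K))/K$ is a perfect central extension, with
center of odd order, of the group in Lemma~\ref{L:complete}(b). It is generated
by the images of $P_i^*$ and $P_j^*$, and its Sylow normalizer is $SH_iH_j/K$.
This gives the $BN$-pair. The order of its Weyl group is determined by the groups
$S_f$, so it is $2m_{ij}$.

Since $C_S(H)\leq S_f=K$, the group $H$ fixes only one chamber opposite to $B$.
Hence $n_fB=n_{f'}B$. Both elements normalize $H$ and $\hat H$, so (a) follows, and
with it (b) in this case.

If $K$ is not centric, then $P_k=C_{P_k}(K)B$ for $k=i,j$, by
Lemma~\ref{L:complete}(a). So $n_k$ acts on $K$ as an element of $B$ normalizing
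$HC_B(K)$. By the Frattini argument it acts as an element of $\hat H$.
\end{proof}

Let $W$ be the Coxeter group with generators $s_i$, $i\in I$, and matrix
$(m_{ij})$, and write $W_{ij}=\gen{s_i,s_j}$. Any two reduced expressions for an
element $w$ are related by braid moves, and each $S_f$ is $\hat H$-invariant. So
by Lemma~\ref{L:braid}(b), the group $S_w:=S_f$ does not depend on the reduced
expression $f$ for $w$. Set $B_w=S_wH$, which contains $\hat H$. If
$\ell(vw)=\ell(v)+\ell(w)$, then
\begin{equation}\label{E:dom}
S_{vw}=\{x\in S_v\mid x^{n_v}\in S_w\},
\end{equation}
where $n_v$ is formed from any reduced expression for $v$.

\begin{lemma}\label{L:cox}
Let $w\in W$ and $\ell(s_iw)>\ell(w)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S_wR_i=S$ and $|S:S_{s_iw}|=q_i|S:S_w|$. In particular, $W$ is finite.
\item If $s_iw=ws_j$, then there is a subgroup $X\leq P_i$ with $n_i\in X$ and
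$X\cap B=B_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $w=1$, and we argue by induction on $\ell(w)$. Choose $k$
with $\ell(s_kw)<\ell(w)$. Write $w=vw'$, where $v\in W_{ik}$ and $w'$ is the
shortest element of $W_{ik}w$. Then $\ell(w')<\ell(w)$ and $\ell(s_iv)>\ell(v)$.

(a) By induction and \eqref{E:gen}, $S_{w'}K_{ik}=S$. The word $n_v$ normalizes
$K_{ik}\leq S_v$, so \eqref{E:dom} gives $S_wK_{ik}=S_v$. Computing in $G_{ik}$, we
have $S_vR_i=S$. Hence $S_wR_i=S$. The index formula follows because
$S_{s_iw}^{\,n_i}=R_i\cap S_w$. It bounds the length function, so $W$ is finite.

(b) In the root system of $W$ we have $w\alpha_j=\alpha_i$. So
$w'\alpha_j=v^{-1}\alpha_i$ is a root of $W_{ik}$. As $w'^{-1}$ maps $\alpha_i$ and
$\alpha_k$ to positive roots and $\alpha_j$ is simple, this root is $\alpha_l$ for
some $l\in\{i,k\}$. Thus $s_iv=vs_l$ and $s_lw'=w's_j$, with
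$\ell(s_lw')>\ell(w')$. Let $X'\leq P_l$ be the subgroup given by induction for
$w'$.

Suppose $K_{ik}$ is centric, and set $X=P_i\cap n_vX'n_v^{-1}$ in $P_{ik}$. Then
$n_i\in X$, since $n_v^{-1}n_in_v\in n_l\hat H$. As $\ell(vs_l)>\ell(v)$, the
$BN$-pair gives $B\cap n_vP_ln_v^{-1}=B\cap n_vBn_v^{-1}=B_v$. So $X\cap B=B_w$ by
\eqref{E:dom}.

Suppose $K_{ik}$ is not centric. By Lemma~\ref{L:complete}(a), $W_{ik}$ is a
direct factor of $W$. If $w\notin W_{ik}$, we may replace $k$ by an index $k'$ from
the complementary factor. Then $m_{ik'}=2$, so $K_{ik'}$ is centric and the
previous argument applies. If $w\in W_{ik}$, take for $X$ the preimage in $P_i$ of
$\pi(P_i)\cap n_w\pi(P_j)n_w^{-1}\leq G_{ik}$.
\end{proof}

\subsection{The chamber system}
Let $\C$ be the disjoint union of the left $B$-sets $B/B_w$, $w\in W$. Write $c_w$
for the trivial coset in $B/B_w$. If $\ell(ws_j)>\ell(w)$, then
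$B_{ws_j}\leq B_w$, so there is a $B$-map $Bc_{ws_j}\to Bc_w$ taking $c_{ws_j}$ to
$c_w$. A \emph{$j$-panel} consists of a point of $Bc_w$ together with its fiber
under this map. By Lemma~\ref{L:cox}(a), it has $q_j+1$ elements. The $j$-panels
partition $\C$, so $\C$ is a chamber system over $I$.

Suppose $\ell(s_iw)>\ell(w)$. By Lemma~\ref{L:cox}(a), $B$ has two orbits on
$P_i/B_w$. They contain $B_w$ and $n_iB_w$, whose stabilizers in $B$ are $B_w$ and
$B_{s_iw}$. We therefore identify
\[
Bc_w\sqcup Bc_{s_iw}=P_i/B_w.
\]
This extends the action of $B$ on $\C$ to an action $\pi$ of $P_i$. It satisfies
$n_ic_w=c_{s_iw}$ for all $w\in W$.

\begin{proposition}\label{P:building}
The chamber system $\C$ is a thick building of type $W$, and each $P_i$ acts on it
by type-preserving automorphisms. The group $G$ generated by $\pi(B)$ and the
$\pi(P_i)$ satisfies Hypothesis~\ref{H:main} in the global case.
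\end{proposition}

\begin{proof}
We check that $P_i$ permutes the $j$-panels. Let $w$ be the shortest element of a
double coset $\gen{s_i}w\gen{s_j}$. If $s_iw\neq ws_j$, the $j$-panels in the four
corresponding $B$-orbits are the points of $P_i/B_w$ together with their fibers
under the $P_i$-map $P_i/B_{ws_j}\to P_i/B_w$. If $s_iw=ws_j$, take $X$ as in
Lemma~\ref{L:cox}(b). Then $X=B_w\cup B_wn_iB_w$ and $P_i=BX$. The $j$-panels in
$P_i/B_w$ are the $B$-translates of $X/B_w$, and these are all of its
$P_i$-translates. In both cases the panels are permuted by $P_i$.

Thus $G$ acts on $\C$ by automorphisms, and it is transitive on chambers. If $f$
is a reduced expression for $w$, then the galleries of type $f$ starting at $c_1$
end exactly at the chambers in $Bc_w$. By transitivity, the corresponding
statement holds at every chamber. So $\C$ has a $W$-valued distance function, and
it is a building in the sense of \cite[Chapter~3]{Ron89}. The $c_w$ form an
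apartment. By construction, the residue of type $\{i,j\}$ containing $c_1$ is the
building of $G_{ij}$, with the given actions of $P_i$ and $P_j$. It is also the
building of $P_{ij}$ when $K_{ij}$ is centric.

We use Tits' rigidity theorem \cite[4.1.1]{Tit74}: an automorphism of a thick
spherical building is trivial if it fixes a chamber, all adjacent chambers, and
an opposite chamber. Let $w_0$ be the longest element of $W$. The group $S_{w_0}$
lies in every $R_i$ and fixes $c_{w_0}$, so it is the kernel $K$ of the action of
$S$. In particular, $C_S(H)\leq K$, and so $\pi(S)=[\pi(S),\pi(H)]$.

Write $\C=\prod_a\C_a$, where $a$ runs over the connected components of the
Coxeter diagram. If $|a|\geq3$, then by Tits' classification
\cite[Chapters~5, 11]{Tit74}, $\C_a$ is the building of a finite simple group
$G_a$ of Lie type, and its automorphisms are induced by automorphisms of $G_a$.
The sizes of the panels show that $G_a$ has characteristic $2$.

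If $|a|\leq2$, then $\C_a$ is the building of the simple group $G_a$ supplied by
$P_i/R_i$ or by $G_{ij}$. For $l\notin a$, the group $O^2(P_l^*)$ fixes the base
chamber of $\C_a$ and all adjacent chambers, as one sees in the residues of type
$\{i,l\}$, $i\in a$. By rigidity, its image is semiregular on the opposite
chambers. The number of these is a power of $2$, so this image is trivial. Hence
here too $G$ acts on $\C_a$ through $\Aut(G_a)$.

Set $G_0=\prod_aG_a$. In the type-preserving part of $\Aut(G_a)$, the stabilizer
of a chamber has a normal series whose factors are the unipotent group $U_a$, a
torus of odd order, and a cyclic group of field automorphisms. So every
$2$-element of its commutator subgroup lies in $U_a$. Thus
$\pi(S)\leq\prod_aU_a$. Equality holds, because $S$ is transitive on the chambers
opposite to $c_1$.

Now $\pi(P_i^*)$ is the normal closure of $\pi(S)$ in itself, and it is transitive
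on the $i$-panel of $c_1$. Hence it is $O^{2'}(Q)$ for the corresponding minimal
parabolic subgroup $Q$ of $G_0$. Therefore $G=G_0\pi(H)$, and the fields have at
least $8$ elements. The Cartan subgroup of $G_0$ is generated by the $\pi(H_i)$,
so $\pi(B)$ is the stabilizer of $c_1$ in $G$. This proves
Hypothesis~\ref{H:main}(i).

For (iii), let $n_f=mn_{f'}$ in $P_{ij}$ as in Lemma~\ref{L:braid}(a), and set
$\gamma=\pi(m,n_{f'})^{-1}\pi(n_f)$. Then $\gamma$ fixes every $c_w$, and it acts
trivially on the residue of type $\{i,j\}$ containing $c_1$. It also centralizes
$\pi(K_{ij})$. For $l\neq i,j$, the $l$-panel of $c_1$ is
$\{c_1\}\cup K_{ij}c_{s_l}$ by \eqref{E:closed}, so $\gamma$ fixes it pointwise. By
rigidity, $\gamma=1$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:building} and~\ref{P:good}, every essential subgroup is
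good. This is (a).

Any subgroup of $S$ normalized by all the $P_i$ lies in every $S_w$. So
$K=S_{w_0}$ is the largest normal subgroup of $B$ contained in $S$ with this
property. In particular, it is $B^+$-invariant, and $K=O_2(\F)$ by
\cite[I.4.5]{AKO11}.

We have $B^+=SN_{B^+}(H)$. An element $y\in N_{B^+}(H)$ permutes the groups $P_i$
and the cosets $n_i\hat H$. So it induces an automorphism $\sigma$ of the Coxeter
system with $yB_wy^{-1}=B_{\sigma(w)}$. The rule
$y(bc_w)=(yby^{-1})c_{\sigma(w)}$ extends $\pi$ to an action of $B^+$ on $\C$ which
normalizes $G_0$. The group $G^+=G_0\pi(B^+)$ has $O^{2'}(G^+)=G_0$, Sylow
$2$-subgroup $\pi(S)\cong S/K$, and Sylow normalizer $\pi(B^+)$.

By Alperin's theorem and (L1), the fusion system of $G^+$ is generated by the
automorphisms induced by $B^+$ on $S/K$ and by the $P_i^*$ on the $R_i/K$. By (a),
the same automorphisms generate $\F/K$. So $G^+$ realizes $\F/K$. If $K=1$, then no
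$G_a$ has rank one, since otherwise some $O^2(P_i^*)$ would centralize $R_i$. This
proves (b).

If $\F$ is simple and $|S|>2$, then $K=1$. The fusion system of $G_0$ is normal in
$\F$, and that of each $G_a$ is normal in it. So $\F$ is the fusion system of a
single $G_a$.

Finally, a saturated $2$-fusion system is realizable if $\mathcal E/Z(\mathcal E)$
is realizable for each of its components $\mathcal E$. This follows from
\cite[Lemma~2.54]{HL22} and \cite[Corollary~B]{BMOR23}; see also
\cite[\S1.1]{HS26}. For a component $\mathcal E$ of $\F$, the image of $\mathcal E$
in $\F/K$ is a component isomorphic to $\mathcal E/Z(\mathcal E)$. The components
of $\F/K$ are the fusion systems of those $G_a$ which have rank at least $2$, since
these systems are simple and the systems of the other $G_a$ are constrained
\cite[Chapters~8, 9, 16]{Asc11}. This proves (c).
\end{proof}

\end{document}
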